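\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\theoremstyle{plain}
\newtheorem{intro}{Theorem}\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Step}[1]{\smallskip\noindent\emph{Step #1:}}
\newcommand{\CC}{\mathsf{C}}\newcommand{\DD}{\mathsf{D}}\newcommand{\NN}{\mathsf{N}}
\newcommand{\cA}{\mathsf{A}}\newcommand{\cB}{\mathsf{B}}\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ch}{ch}
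\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\title{Non-projective Bridgeland Moduli Spaces \\ and Massless Subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a proper moduli space of Bridgeland semistable objects need not be projective. First we construct a stability condition on a smooth projective variety, and a class, whose moduli stack is of finite type and has a proper good moduli space with no ample line bundle. Second we show that the same stack occurs as a union of connected components for a stability condition supported on the full Grothendieck group. The second construction chooses a stability condition on a subcategory of massless objects and glues it to one on the quotient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
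Moduli spaces of Bridgeland semistable objects are not constructed by geometric invariant theory. The general existence theorem \cite{AHLH} produces proper algebraic spaces, and Bayer and Macr\`i \cite{BM14} equip these with a divisor class that is positive on every curve. Whether the spaces are projective is a basic open problem; see \cite[\S1]{LLL} and \cite{AH}. The answer is yes in important cases, for example for generic stability conditions on K3 surfaces \cite{BM14} and on the vertical wall of a surface \cite{Ta}. We show that in general it is no.

\subsection{Overview}

We work over $\C$. For a stability condition $\sigma$ on a smooth projective variety, $\cM_\sigma(v)$ denotes the stack of $\sigma$-semistable objects of class $v$ and phase $1$.

\begin{intro}\label{thm:A}
There are a smooth projective rational variety $W$, a stability condition $\sigma$ on $\Db(W)$ with the support property for a lattice $K_0(W)\to\Lambda$, and a class $v\in\Lambda$, such that:
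\begin{enumerate}
\item $\cM_\sigma(v)$ is an algebraic stack of finite type with a proper good moduli space $M$;
\item $M$ carries no ample line bundle.
\end{enumerate}
\end{intro}

In particular the Bayer--Macr\`i class need not be ample. The lattice $\Lambda$ is smaller than the numerical Grothendieck group, but demanding the full support property does not restore projectivity.

\begin{intro}\label{thm:B}
There are a smooth projective rational variety $W'$, a stability condition $\sigma'$ with the support property for $K_0(W')=K_{\mathrm{num}}(W')$, and a class $v'$, such that $\cM_\sigma(v)$ is isomorphic to an open and closed substack of $\cM_{\sigma'}(v')$.
\end{intro}

Here `open and closed' means open in the stack of complexes \cite{Lie}, and closed under specialisation among $\sigma'$-semistable objects. We do not describe the rest of $\cM_{\sigma'}(v')$. The varieties $W$ and $W'$ have large dimension. We make no claim about the distinguished component of \cite{LLL}; see \S\ref{sec:comparisons}.

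\subsection{Methods}

Our guiding idea for Theorem~\ref{thm:B} is due to Broomhead, Pauksztello, Ploog and Woolf \cite{BPPW}. Objects of mass zero form a thick subcategory and keep their phases. One can prescribe a stability condition on that subcategory, independently of the one on the quotient, and glue the two.

For Theorem~\ref{thm:A} we start from a rational surface $X$ with a class $H$ that is positive on all curves but has $H^2=0$. It defines a stability condition in which the \emph{class} $H$ has charge zero although no \emph{object} is massless. We adjoin one exceptional object $B$. For a suitable class the moduli space receives a finite map from $X^{22}$. It also contains objects built from $B$ whose automorphisms force every line bundle on $M$ to have degree zero on $H$.

For Theorem~\ref{thm:B} we place this entire example inside a massless subcategory $\NN$ of a larger category $\CC$. The map $K_0(\NN)\to K_0(\CC)$ kills every class of charge zero, so the glued stability condition has full support. This works quite generally.

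\begin{intro}\label{thm:C}
Let $\DD$ be a proper dg category with a stability condition $(P,Z)$ whose charge takes values in $\Z[i]$. Suppose $\DD$ has a full exceptional collection of stable objects with non-integer phases. Then there are a smooth projective rational variety $W'$, a stability condition with charge in $\Z[i]$ and the support property for $K_0(W')$, and a dg functor $j\colon\DD\to\Db(W')$, such that:
\begin{enumerate}
\item $j$ preserves charges, semistability, stability and phases;
\item for $E,F\in P(1)$ the map $\Hom(E,F[k])\to\Hom(jE,jF[k])$ is bijective for $k\le1$ and injective for $k=2$.
\end{enumerate}
\end{intro}

\section{Notation and preliminaries}

\noindent
Categories are pretriangulated dg categories and functors are derived. In a semiorthogonal decomposition $\langle\DD_1,\DD_2\rangle$ we have $\Hom(\DD_2,\DD_1)=0$. Such a category is determined by its glueing bimodule, and every bimodule occurs \cite{KL,Or}.

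\subsection{Integral stability conditions}

A stability condition $(P,Z)$ \cite{Br07} is \defn{integral} if $Z$ takes values in $\Z[i]$. It then has the support property for the lattice $\Z[i]$. A phase is \defn{rational} if it is the phase of an element of $\Z[i]$. We use two standard facts, \cite[Prop.~5.0.1]{AP} and \cite[Prop.~B.2]{BM11}:
\begin{itemize}
\item if $(P,Z)$ is integral and $\psi$ is rational, then $P(\psi,\psi+1]$ is noetherian;
\item a $\Z[i]$-valued stability function on a noetherian heart has the Harder--Narasimhan (HN) property.
\end{itemize}
The next lemma is a known variant of \cite[Lem.~6.4]{Br07}.

\begin{lemma}\label{lem:rigid}
If $(P,Z)$ and $(P',Z)$ are stability conditions with $P(0,1]\subset P'(-1,2]$, then $P=P'$.
\end{lemma}

\begin{proof}
Write $\cA,\cA'$ for the hearts. The hypothesis implies $\cA'\subset P(-1,2]$. For $E\in\cA$ consider the $\cA'$-truncation triangle $G[1]\to E\to E'$, with $G\in\cA'$ and $E'\in P'(-1,1]$. Then $G[1]\in P(>0)$. Also $G[1]\in P(\le1)$, because it is an extension of $E$ by $E'[-1]$. So $G\in\cA'$ and $G[1]\in\cA$, which is compatible with $Z$ only if $G=0$. Dually $H^1_{\cA'}(E)=0$. Hence $\cA\subset\cA'$, and so $\cA=\cA'$.
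\end{proof}

\subsection{Geometric realisation}

The following is Orlov's theorem \cite[Thm.~5.8]{Or}. We include a proof because we need the complement.

\begin{lemma}\label{lem:orlov}
Let $\DD$ be a proper dg category with a full exceptional collection. There is a tower of projective bundles $W$ with $\Db(W)=\langle E_1,\dots,E_e,\DD\rangle$ and all $E_l$ exceptional.
\end{lemma}

\begin{proof}
By mutation, it suffices to generate $\DD$ by part of a full exceptional collection on $W$. Write $\DD=\langle\DD_0,E\rangle$ with $E$ exceptional, and by induction realise $\DD_0$ on $W_0$. The functor $\RHom(-,E)$ on $\DD_0$ is represented by a complex $G$ of vector bundles on $W_0$, in degrees $[b,b']$ say.

Take $N>b'-b$, and let $\pi\colon W_0\times\PP^N\to W_0$ be the projection. Tensor $\pi^*G$ with the exact Koszul complex $\cdots\to\cO(-1)^{N+1}\to\cO$, and discard the terms of degree less than $b$. The result is quasi-isomorphic to $F[-b]$ for a vector bundle $F$. Apart from $\pi^*G$, its terms are twisted by $\cO(-l)$ with $1\le l\le N$, so $\pi_*F[-b]\cong G$. Adding copies of $\cO(-1)$, we may assume $\rk F\ge2$.

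Let $W$ be the projective bundle on which $\cO(1)$ pushes forward to $F$. The pullback of $\DD_0$ and $\cO(1)[-b]$ generate a copy of $\DD$. The projective bundle formula completes their exceptional collection to a full one.
\end{proof}

\subsection{Moduli}

We quote two results.

\begin{theorem}[{\cite[\S7.3]{AHLH}}]\label{thm:ahlh}
Let $\mathcal A$ be a cocomplete, locally noetherian $\C$-linear abelian category whose stack of objects is algebraic and locally of finite type. Let $p$ be an additive real function on the set of components of this stack, and fix a component on which $p=0$. Call $E$ semistable if $p(E')\le0$ for all $E'\subset E$. If the semistable locus in the component is open and quasi-compact, then it has a separated good moduli space. Its closed points are the S-equivalence classes.
\end{theorem}

\begin{theorem}[{\cite[\S4]{AP}}]\label{thm:ap}
Let $(P,Z)$ be an integral stability condition on a smooth projective variety, $S$ a smooth curve and $0\in S$. Every family of objects of $P(1)$ over $S\setminus0$ extends to such a family over $S$. The fibres at $0$ of any two extensions have the same stable factors.
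\end{theorem}

\section{Glueing along massless subcategories}

\subsection{Adjoining one object}

For $U\in\DD$ let $\DD_U=\langle B,\DD\rangle$, where $B$ is exceptional and $\RHom(B,F)=\RHom(U,F)[-1]$ for $F\in\DD$. An object $E$ of $\DD_U$ is a triple $(F,V,s\colon U\otimes V\to F)$, and it sits in a triangle $F\to E\to B\otimes V$.

\begin{lemma}\label{lem:onepoint}
Let $(P,Z)$ be an integral stability condition on $\DD$, let $\psi$ be rational and $U\in P(>\psi)$. Let $z\in\Z[i]$ have phase in $(\psi,\psi+1]$. Then $\DD_U$ has an integral stability condition with $Z(B)=z$, whose heart for $(\psi,\psi+1]$ consists of the triples with $F\in P(\psi,\psi+1]$ and $V$ a vector space. The object $B$ is stable, and the inclusion of $\DD$ preserves (semi)stability and phases.
\end{lemma}

\begin{proof}
We have $\Hom^{\le0}(B,P(\psi,\psi+1])=0$, so these triples form a heart \cite[Lem.~2.1]{CP}. It contains $P(\psi,\psi+1]$ as a Serre subcategory, the quotient is the category of vector spaces, and $B$ is simple. In particular the heart is noetherian, and all the claims follow.
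\end{proof}

Letting $z\to0$ along a ray makes $\langle B\rangle$ massless in the sense of \cite{BPPW}.

\begin{corollary}\label{cor:extend}
Let $\Db(W)=\langle E_1,\dots,E_e,\DD\rangle$ with the $E_l$ exceptional. An integral stability condition on $\DD$ with the support property for $\Lambda$ extends to one on $\Db(W)$ with the support property for $\Lambda\oplus\Z^e$. The semistable objects with class in $\Lambda\oplus0$ are those of $\DD$.
\end{corollary}

\begin{proof}
Adjoin the $E_l$ one at a time, with $\psi=0$ and $z=i$, after shifting them so that $U\in P(>1)$. Then $s=0$ for every triple in the heart. So the heart is a direct sum.
\end{proof}

\subsection{D\'evissage}

\begin{lemma}\label{lem:devissage}
Let $j\colon\DD\to\NN$ be an exact functor whose image generates $\NN$ as a triangulated category. Let $\cA\subset\DD$ be a noetherian heart such that $\Hom(E,F[k])\cong\Hom(jE,jF[k])$ for $E,F\in\cA$ and $k\le0$. Then the extension closure of $j\cA$ is a noetherian heart, in which $j\cA$ is closed under subobjects.
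\end{lemma}

\begin{proof}
Every object of $\NN$ has a finite filtration with factors $jE[n]$, where $E\in\cA$. Suppose that two adjacent factors $jF[n]$ and $jE[n']$ occur in this order with $n<n'$. If $n'>n+1$ their extension splits. If $n'=n+1$ it is the cone of $jg[n]$ for some $g\colon E\to F$, and we can replace the two factors by $j(\ker g)[n+1]$ and $j(\operatorname{coker}g)[n]$. Finitely many such swaps order the filtration. So we obtain a heart by \cite[Lem.~3.2]{Br07}.

Let $S\subset jE$ be a subobject, filtered by objects of $j\cA$. The first step of the filtration is $jF$ for some $F\subset E$. By induction on the length, applied to $S/jF\subset j(E/F)$, we get $S\in j\cA$. Thus $jE$ is noetherian, and so are extensions of such objects.
\end{proof}

\subsection{Adjoining a generic point}

Let $K$ be a field and $\rho\colon\CC\to\Db(K)$ an exact functor with kernel $\NN$. For the charge $i\dim\rho$ the objects of $\NN$ are massless. The next result gives them masses, in the manner of \cite[Thm.~E]{BPPW}.

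Let $Z\colon K_0(\CC)\to\Z[i]$ be a homomorphism whose restriction is the charge of a stability condition $(P,Z)$ on $\NN$. Let $\cL$ be a set of objects with $\rho(L)\cong K$ and $\Im Z(L)=1$. Call a morphism between members of $\cL$ \defn{small} if its cone lies in $P(1)$. Assume:
\begin{itemize}
\item[(G1)] every $E\in\CC$ has a morphism to a finite sum $\bigoplus L_l[k_l]$, with $L_l\in\cL$, which $\rho$ makes invertible;
\item[(G2)] every morphism from $L\in\cL$ to an object of $\NN$ is killed by some small $L'\to L$;
\item[(G3)] every $f\colon E\to L[k]$ with $\rho(f)=0$ is killed by some small $L\to L'$.
\end{itemize}

\begin{proposition}\label{prop:glue}
The extension closure $\cA$ of $\cL$ and $P(0,1]$ is the heart of a stability condition on $\CC$ with charge $Z$. The inclusion of $\NN$ preserves (semi)stability and phases. Moreover $0\le\dim\rho(E)\le\Im Z(E)$ for $E\in\cA$.
\end{proposition}

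\begin{proof}
Let $A\in P(0,1]$ and $L,L'\in\cL$. A morphism killed by a small morphism factors through a shift of its cone. So (G2) gives $\Hom^{<0}(L,A)=0$. Then (G3) gives $\Hom^{\le0}(A,L)=0$ and $\Hom^{<0}(L,L')=0$.

Given $E$, write the target in (G1) as $L^+\oplus L^-$, where the shifts are non-negative in $L^+$ and negative in $L^-$. The fibre $E'$ of $E\to L^-$ maps to $L^+$ with cone in $\NN$. By (G2), after replacing $L^+$ along small morphisms, there is a lift $L^+\to E'$ with cone $N\in\NN$. So $E$ is filtered by
\[ L^+,\quad N^{>0},\quad N^{\le0},\quad L^-, \]
where the middle terms are the truncations of $N$ by phase.

Hence the non-negative and negative shifts of $\cA$ generate a bounded t-structure. Both $\rho$ and the inclusion of $\NN$ are t-exact. So $P(0,1]$ is a Serre subcategory of the heart, being the kernel of $\rho$. If $E$ is in the heart, then $L^-=0$ and $L^+$ is unshifted. The kernel of $L^+\to E$ lies in $P(0,1]$, so it vanishes. Thus $E$ is an extension of an object of $P(0,1]$ by $L^+$, and the heart is $\cA$.

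The inequality holds on generators, hence on $\cA$. It shows that objects of $\cA$ with $\Im Z=0$ lie in $P(1)$, so $Z$ is a stability function. It remains to see that $\cA$ is noetherian. In a chain of epimorphisms $\Im Z$ is eventually constant, so it suffices to bound ascending chains of subobjects of $E\in\cA$ that lie in $P(1)$. These subobjects are contained in the kernel of the morphism (G1). That kernel lies in the noetherian category $P(0,1]$.
\end{proof}

\section{A surface with a strictly nef class}

\noindent
Blow up $\PP^1\times\PP^1$ in $16$ points. Write $f_1,f_2$ for the rulings and $e_1,\dots,e_{16}$ for the exceptional curves. Put
\[ H=4f_1+2f_2-\textstyle\sum_le_l,\qquad\text{so that}\quad H^2=0,\quad H\cdot f_1=2,\quad H\cdot f_2=4,\quad H\cdot e_l=1. \]
The following is proved by specialising to a curve, as in Nagata's work \cite{Na}.

\begin{lemma}\label{lem:nef}
The points can be chosen so that $H\cdot C>0$ for every curve $C$ on the blow-up $X$.
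\end{lemma}

\begin{proof}
Let $\Gamma=\{\gamma=0\}$ be a smooth curve of class $4f_1+2f_2$. It has genus $3$. Let $X_0$ be the blow-up in very general points $p_1,\dots,p_{16}\in\Gamma$, and identify $\Gamma$ with its strict transform, which has class $H$. By generality:
\begin{enumerate}
\item[(i)] a class involving some $e_l$ restricts non-trivially to $\Gamma$;
\item[(ii)] for $n\ge1$ the degree one bundle $\cO(nH+e_1)|_\Gamma$ has no sections.
\end{enumerate}
The class $H$ is nef on $X_0$. By (i) every other curve meets $\Gamma$, so an effective divisor of $H$-degree at most $0$ is a multiple of $\Gamma$.

Now move $p_1$ along a line transverse to $\Gamma$, with parameter $t$, and take $X=X_t$ for very general $t$. A class effective on $X$ is effective for all $t$. So if the lemma fails, then $kH$ is effective for all $t$ and some $k\ge1$. Choose a polynomial family $G_t$ of defining forms with $G_0=\gamma^k$, and put $G'=\partial_tG_t|_{t=0}$.

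The form $G'$ has multiplicity at least $k$ at $p_2,\dots,p_{16}$. In coordinates with $p_1(t)=(t,0)$, the form $G'+\partial_x\gamma^k$ has multiplicity at least $k$ at $p_1$. So $G'$ has multiplicity exactly $k-1$ there. Write $G'=\gamma^{k-n}G''$ with $G''$ prime to $\gamma$. Then $n\ge1$, and $G''$ is a section of $nH+e_1$ contradicting (ii).
\end{proof}

Put $\theta=H\cdot c_1$, and measure slopes of torsion-free sheaves by $\theta/\rk$. Semistable sheaves satisfy $2\rk\cdot\ch_2\le c_1^2$. Indeed, a sheaf violating this inequality has a subsheaf whose slope difference lies in the positive cone \cite[Thm.~7.3.3]{HL}, and such a class is positive on $H$.

Let $\cB$ be the usual tilt of $\operatorname{coh}X$ at slope $0$ \cite{Br08,AB}. Thus $E\in\cB$ when $H^{-1}(E)$ is torsion-free with HN slopes $\le0$, the torsion-free part of $H^0(E)$ has HN slopes $>0$, and there is no other cohomology. Set
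\[ Z=400\rk-2\ch_2+\,i\,\theta. \]

\begin{lemma}\label{lem:tau}
The pair $(\cB,Z)$ is an integral stability condition $(P,Z)$. If $E\in P(1)$ and $|Z(E)|<400$, then $E$ is a zero-dimensional sheaf. There is a full exceptional collection of stable objects with non-integer phases.
\end{lemma}

\begin{proof}
We have $\theta\ge0$ on $\cB$. Suppose $\theta(E)=0$. Then $H^0(E)$ is zero-dimensional by Lemma~\ref{lem:nef}, and $H^{-1}(E)$ is zero or semistable of slope $0$. By the Hodge index theorem $c_1(H^{-1}E)^2\le0$, so $\ch_2(H^{-1}E)\le0$. Hence
\[ Z(E)\le-400\rk H^{-1}(E)-2\operatorname{length}H^0(E). \]
This shows that $Z$ is a stability function, and it gives the second claim.

Let $E_0\twoheadrightarrow E_1\twoheadrightarrow\cdots$ be a chain in $\cB$, and let $K_n$ be the kernel of $E_0\to E_n$. Discarding finitely many terms, we may assume that $\theta(E_n)$ and $H^0(E_n)$ are constant and that $H^{-1}(K_n)=0$. Then $K_n=H^{-1}(E_n)/H^{-1}(E_0)$ is zero-dimensional, so it embeds in $H^{-1}(E_0)^{\vee\vee}/H^{-1}(E_0)$. Thus the chain stops, and $\cB$ is noetherian.

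Finally, tensor the full exceptional collection
\[ \cO_{e_1}(-1),\dots,\cO_{e_{16}}(-1),\ \cO,\ \cO(f_1),\ \cO(f_2-2f_1),\ \cO(f_2-f_1) \]
with $\cO(-e_1)$. Every member then has $\theta=\pm1$. Shifted into $\cB$, it has $\theta=1$ and receives no non-zero map from a zero-dimensional sheaf, nor from $G[1]$ with $G$ semistable of slope $0$. So each proper quotient has phase $1$, and the member is stable.
\end{proof}

\section{The moduli space}

\subsection{Semistable objects}

Let $C_1,\dots,C_4\in|f_1|$ and $C_5,C_6\in|f_2|$ be general, and let $C_7,\dots,C_{22}$ be the exceptional curves. With $I=\{1,\dots,6\}$ and $I'=\{7,\dots,22\}$ we have
\begin{equation}\label{eq:relation}
\sum_{l\in I}C_l-\sum_{l\in I'}C_l=H,\qquad \sum_{l\in I}H\cdot C_l=\sum_{l\in I'}H\cdot C_l=16.
\end{equation}
Each $C_l$ is a smooth rational curve. Put $U=\bigoplus_l\cO_{C_l}(1)$ and $F_0=\bigoplus_l\cO_{C_l}(2)$. Then $Z(F_0)=-104+32i$. Every non-zero quotient sheaf of $U^2$ has $\Re Z<0$.

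\begin{lemma}\label{lem:large}
Let $0\to K\to U^2\to J\to0$ be exact in $\cB$. Suppose that every quotient of $K$ has $\Re Z\le104$, and every subobject of $J$ has $\Re Z\ge-104$. Then $K$ and $J$ are torsion sheaves.
\end{lemma}

\begin{proof}
Put $x=\frac12f_1\cdot c_1$, which is non-negative on torsion sheaves. The classes $\frac12f_1$ and $H$ span a hyperbolic plane, so $c_1^2\le2\theta x$. Hence $\ch_2\le\mu x$ for a semistable sheaf of slope $\mu$.

The object $K$ is a sheaf, of the same rank as $G=H^{-1}(J)$, and $H^0(J)$ is torsion. Suppose this rank is positive. Let $K_1,\dots,K_n$ be the HN factors of the torsion-free part of $K$. Their slopes satisfy $64=\theta(U^2)\ge\mu_1>\dots>\mu_n>0$. The hypothesis on quotients gives $S_m:=\sum_{l\ge m}\ch_2K_l\ge(400-104)/2=148$ for all $m$. Therefore
\[ x(K)\ge\sum_l\frac{\ch_2K_l}{\mu_l}=\frac{S_1}{\mu_1}+\sum_{m\ge2}\Big(\frac1{\mu_m}-\frac1{\mu_{m-1}}\Big)S_m\ge\frac{148}{64}>2. \]

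Now let $G_l$ be the HN factors of $G$, with slopes $0\ge\nu_1>\nu_2>\cdots$. The hypothesis on subobjects gives $\sum_{l\le m}\ch_2G_l>0$ for all $m$. In particular $\nu_1<0$. Summation by parts gives $-x(G)\ge\sum_l\ch_2G_l/|\nu_l|>0$. Thus
\[ 2=x(U^2)=x(K)-x(G)+x(H^0J)>2, \]
a contradiction.
\end{proof}

Apply the lemma to the truncation of $U^2$ with $K\in P(\frac12,1]$ and $J\in P(0,\frac12]$. Then $J$ is a quotient sheaf with $\Re Z\ge0$, so $J=0$. Hence $U\in P(\frac12,1]$.

We may therefore apply Lemma~\ref{lem:onepoint} with $\psi=\frac12$ and $Z(B)=-1-16i$. This gives a stability condition on $\DD=\Db(X)_U$. On its heart for $(\frac12,\frac32]$ we have $\dim V\le-\Re Z(F,V,s)$. So it has the support property for the map $(F,V,s)\mapsto(Z(F),\dim V)\in\Z[i]\oplus\Z$.

Extend it to a stability condition $\sigma$ on a variety $W$, using Lemma~\ref{lem:orlov} and Corollary~\ref{cor:extend}. Let $v$ be the class of $\DD$ with $Z(F)=-104+32i$ and $\dim V=2$. Then $Z(v)=-106$.

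\begin{proposition}\label{prop:pairs}
A triple $(F,V,s)$ of class $v$ is semistable of phase $1$ if and only if $V$ is a vector space, $F$ is a torsion sheaf, and
\begin{equation}\label{eq:king}
\theta\big(s(U\otimes V')\big)\ge16\dim V'\qquad\text{for all }V'\subset V.
\end{equation}
\end{proposition}

\begin{proof}
An object of class $v$ in the heart for $(\frac12,\frac32]$ is semistable exactly when $\theta(F')\ge16\dim V'$ for all subobjects $(F',V')$.

Suppose the triple is semistable. Then $F\in P(\frac12,1]\subset\cB$, because $F$ is a subobject. For $V'\subset V$ let $J(V')$ be the image of $U\otimes V'\to F$ in $\cB$. Both $J(V')$ and $F/J(V')$ are quotients of objects of $P(\frac12,1]$, so they lie in $P(\frac12,1]$. Hence $(J(V'),V')$ is a subobject, and $\theta(J(V'))\ge16\dim V'$.

Put $J=J(V)$ and $K=\ker(U^2\to J)$. Subobjects of $J$ are subobjects of $F$, so they have $\Re Z\ge\Re Z(F)=-104$. For $K'\subset K$ we have
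\[ \Re Z(K/K')=\Re Z(U^2/K')-\Re Z(J)\le104. \]
So $J$ is a torsion sheaf by Lemma~\ref{lem:large}. The quotient $F/J$ has $\theta=0$ and mass at most $104$, so it is zero-dimensional by Lemma~\ref{lem:tau}. Thus $F$ is a torsion sheaf, the $J(V')$ are the sheaf images, and \eqref{eq:king} holds.

Conversely, \eqref{eq:king} for $V'=V$ shows that $s$ has zero-dimensional cokernel. So $F\in P(\frac12,1]$. If $(F',V')$ is a subobject, then $F'\in P(\frac12,1]\subset\cB$, and $s(U\otimes V')$ is a subquotient of $F'$ in $\cB$. Hence $\theta(F')\ge16\dim V'$.
\end{proof}

\subsection{Existence and properness}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Semiorthogonal decompositions commute with base change \cite{Ku}. So by Proposition~\ref{prop:pairs}, $\cM_\sigma(v)$ is the stack of triples $(F,V,s)$, where $F$ is a flat family of torsion sheaves with the given charge, $V$ is a vector bundle of rank $2$, and \eqref{eq:king} holds on fibres.

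Let $\mathcal A$ be the abelian category of all triples with $F$ quasi-coherent and $V$ a vector space. It is locally noetherian. Its stack of objects is affine and of finite type over the stack of pairs $(F,V)$, so it is algebraic and locally of finite type. For torsion $F$, condition \eqref{eq:king} is semistability for $p=16\dim V-\theta(F)$.

This condition is open. Indeed, $\theta$ of the cokernel of $U\otimes V'\to F$ is upper semicontinuous in families, and $V'$ ranges over a proper scheme.

It also defines a bounded family. The image $J$ of $s$ is a quotient of $U^2$ with $-104\le\Re Z(J)<0$, and $c_1(J)=\sum m_lC_l$ with $0\le m_l\le2$. So $J$ lies in one of finitely many Quot schemes. The sheaf $F/J$ has length at most $52$.

By Theorem~\ref{thm:ahlh} there is a separated good moduli space $M$ of finite type. A map from a punctured curve to $M$ lifts to the stack after a finite cover and shrinking, and the lift extends by Theorem~\ref{thm:ap}. So $M$ is proper.
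\end{proof}

\subsection{Line bundles}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Let $R$ be the triple $(\bigoplus_{l\in I}\cO_{C_l}(1),\C,\text{projection})$, and define $R'$ likewise using $I'$. By \eqref{eq:relation} both have $p=0$, and both are semistable. We obtain a morphism
\[ \Psi\colon X^{22}\to M,\qquad (x_l)\mapsto R\oplus R'\oplus\textstyle\bigoplus_l\cO_{x_l}. \]
It is invariant under permutations. It is finite, because the S-equivalence class determines the cycle $\sum x_l$.

Let $\mathcal N$ be a line bundle on $M$. Since $X$ is rational and $\Psi$ is symmetric, $\Psi^*\mathcal N=A^{\boxtimes22}$ for a line bundle $A$ on $X$. We claim that $A\cdot H=0$. This suffices: if $\mathcal N$ were ample, then $A$ would be ample, and so $A\cdot H>0$.

Consider the affine space of maps
\[ s=(s_l)\colon U\otimes\C^2\to F_0,\qquad s_l\colon\cO_{C_l}(1)\otimes\C^2\to\cO_{C_l}(2), \]
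on which $G=\mathrm{GL}_2\times\mathbb G_m^{22}$ acts. Let $\Omega$ be the open subset where \eqref{eq:king} holds. The pullback of $\mathcal N$ to $\Omega$ is $G$-linearised. Since $\operatorname{Pic}\Omega=0$ and $G$ is connected, it is given by a character $\chi=\det^m\prod_lt_l^{a_l}$. Every stabiliser lies in $\ker\chi$, because $\mathcal N$ comes from $M$.

Choose non-zero sections $g_l\in H^0(C_l,\cO(1))$. Let $s_l$ be multiplication by $g_l$ on the first copy of $\cO_{C_l}(1)$ for $l\in I$, and on the second copy for $l\in I'$, and zero on the other copy. The resulting triple is an extension of $\bigoplus\cO_{x_l}$ by $R\oplus R'$, where $x_l$ is the zero of $g_l$. So $s\in\Omega$, and its image in $M$ is $\Psi(x_l)$.

The triple is also a direct sum of two triples, indexed by $I$ and $I'$. Scaling either summand gives a one-parameter subgroup of the stabiliser of $s$. Hence
\[ m+\sum_{l\in I}a_l=0=m+\sum_{l\in I'}a_l. \]

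Now let the $g_l$ vary. The quotient of this family by $\mathbb G_m^{22}$ is $\prod_lC_l$, and it maps to $M$ by $\Psi$. The character $\chi$ descends to the line bundle of multidegree $\pm(a_1,\dots,a_{22})$. So $A\cdot C_l=\pm a_l$, with one sign for all $l$. By \eqref{eq:relation} we conclude that $A\cdot H=0$.
\end{proof}

\section{Full support}

\noindent
In this section $\DD$ is as in Theorem~\ref{thm:C}.

\subsection{Splitting exceptional objects}

\begin{lemma}\label{lem:split}
There is a fully faithful embedding of $\DD$, preserving charges, (semi)stability and phases, into a proper dg category $\DD'$ with an integral stability condition and a full exceptional collection of stable objects $T_1,\dots,T_m$. Each $T_l$ has either charge $-1$ and phase $1$, or charge $i$ and phase $\frac12$. Those of phase $1$ do not lie in $\DD$.
\end{lemma}

\begin{proof}
Let $T$ be a member of the collection, and write $Z(T)=z_1+z_2$ with $z_1,z_2\in\Z[i]$ independent over $\mathbb R$. We may order them so that $-z_2$ has a phase $\psi+1\in(\phi(T),\phi(T)+1)$. Apply Lemma~\ref{lem:onepoint} with $U=T$ and $Z(B)=-z_2$.

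The object $T'=(T,\C,\mathrm{id})$ has charge $z_1$. It is stable, since its proper subobjects are subobjects of $T$. The triangle $T\to T'\to B$ shows that $\RHom(T',\DD)=0$ and $\RHom(B,T')=0$. It follows that replacing $T$ by $(T',B)$ gives a full exceptional collection. Neither new member lies in $\DD$.

Such steps reduce every charge to a unit. A charge $b+ci$ with $bc\ne0$ splits as $b$ and $ci$. A charge $b\ge2$ splits as $(b-1)+i$ and $1-i$, and the other axes are treated by multiplying by a unit. Finally, shift the members into $P(0,1]$. The original members have non-integer phases, which gives the last claim.
\end{proof}

\subsection{Attaching two lines}

Let $Y=Y_1\sqcup Y_2$ be two copies of $\PP^1$. Choose distinct \defn{marked} points $y_l$, on $Y_1$ if $T_l$ has phase $1$ and on $Y_2$ otherwise. For $F\in\Db(Y)$ and $N\in\DD'$ put
\[ s_lF=F|_{y_l},\qquad t_lN=\RHom(N,T_l)^\vee. \]
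Let $\tilde\CC$ be the category of triples $(F,N,(\phi_l\colon t_lN\to s_lF)_l)$. It is a glueing of $\DD'$ and $\Db(Y)$, so it is proper and has a full exceptional collection. Let $\CC\subset\tilde\CC$ be the full subcategory where all $\phi_l$ are invertible. Write $p$ and $q$ for the projections to $\Db(Y)$ and $\DD'$.

\begin{lemma}\label{lem:C}
There is an exceptional collection $Q_1,\dots,Q_m$ with $\tilde\CC=\langle Q_1,\dots,Q_m,\CC\rangle$. On $\CC$ the functors $p$ and $q$ have right adjoints $\iota$ and $j$, with the following properties.
\begin{enumerate}
\item If $\Hom^{<n}(N,T_l)=0$ for all $l$, then the fibre of $qjN\to N$ is an iterated extension of objects $T_l[k]$ with $k>n$.
\item Both $pjN$ and the cone of $p\iota F\to F$ are supported at marked points.
\item We have $jT_l\cong\iota\cO_{y_l}$. If $y$ is unmarked, then $\RHom(\iota\cO_y,E)=\RHom(\cO_y,pE)$.
\item Every $E\in\CC$ lies in a triangle $jN\to E\to\iota pE$ for some $N$.
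\end{enumerate}
\end{lemma}

\begin{proof}
On $\tilde\CC$ the right adjoints are $\tilde\iota F=(F,\bigoplus_ls_lF\otimes T_l)$ and $\tilde\jmath N=(0,N)$. Put $\kappa_l=\operatorname{cone}\phi_l$. The functor $\kappa_l^\vee$ is represented by the fibre $Q_l=(\cO_{y_l},T_l[1])$ of $\tilde\iota\cO_{y_l}\to\tilde\jmath T_l$. Since $s_l\cO_{y_l}=\C\oplus\C[1]$, we get
\[ \kappa_l(Q_l)=\C,\qquad\kappa_h(Q_l)=t_h(T_l)[2]\quad(h\ne l). \]
So the $Q_l$ form an exceptional collection with left orthogonal $\CC$.

The right adjoint of $\CC\subset\tilde\CC$ sends $E=E_0$ to $E_m$, where $E_l$ is the fibre of $E_{l-1}\to V_l\otimes Q_l$ and $V_l=\kappa_l(E_{l-1})$. Composing it with $\tilde\iota$ and $\tilde\jmath$ gives $\iota$ and $j$. This proves (2). It also proves (3), because the projection kills $Q_l$, and $\tilde\iota\cO_y=(\cO_y,0)$ lies in $\CC$ for unmarked $y$. For (4), project the triangle $\tilde\jmath N\to E\to\tilde\iota pE$.

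For (1) start with $E_0=\tilde\jmath N$. Then $\kappa_h(E_0)=t_hN[1]$ lies in degrees less than $-n$. Passing from $E_{l-1}$ to $E_l$ kills $\kappa_l$, and extends each other $\kappa_h$ by $V_l\otimes t_h(T_l)[1]$. The complex $t_h(T_l)$ lies in degrees $\le0$. By induction all $V_l$ lie in degrees less than $-n$. The same passage extends $q(E_{l-1})$ by $V_l\otimes T_l$.
\end{proof}

By (3) and (4), the map $\iota\colon K_0(Y)\to K_0(\CC)$ is surjective. By (2) it is injective. So $K_0(\CC)\cong\Z^4$, with coordinates the ranks $r_a$ and degrees $d_a$ on $Y_a$. Define
\[ Z=(r_2-d_1)+i\,(r_1+d_2). \]
Then $Z(jT_l)=Z(T_l)$ for all $l$, so $j$ preserves charges.

\begin{proposition}\label{prop:full}
The category $\CC$ has a stability condition with charge $Z$ and the support property for $K_0(\CC)$. The functor $j$ preserves (semi)stability and phases.
\end{proposition}

\begin{proof}
Let $\rho_a\colon\CC\to\Db(\C(Y_a))$ be the stalk of $p$ at the generic point of $Y_a$. Put $\NN_a=\ker\rho_a$ and $\NN=\NN_1\cap\NN_2$.

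\Step{1} A stability condition on $\NN$.

By Lemma~\ref{lem:C}(4), $\NN$ is generated by $j\DD'$ and the objects $\iota\cO_y$ with $y$ unmarked. By (2) and (3) the latter are orthogonal to $j\DD'$ and to each other, and have the self-extensions of $\cO_y$. By (1) with $n=0$, the map $\Hom(E,F[k])\to\Hom(jE,jF[k])$ is bijective for $E,F\in P(0,1]$ and $k\le0$.

Apply Lemma~\ref{lem:devissage} to the direct sum of $\DD'$ and one copy of $\Db(\C)$ for each unmarked point. We obtain an integral stability condition $P_\NN$ on $\NN$, for which $j$ preserves (semi)stability and phases. Each $\iota\cO_y$ is stable, of phase $1$ if $y\in Y_1$ and of phase $\frac12$ if $y\in Y_2$.

\Step{2} The set $\cL_a=\{\iota L: L\text{ a line bundle on }Y_a\}$ satisfies (G1)--(G3) for $\rho_a$.

For $a=2$ we first multiply charges by $i$. In both cases $\Im Z=1$ on $\cL_a$, and the maps $\iota L\to\iota L(\Delta)$ are small for effective divisors $\Delta$.

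For (G1), project $pE|_{Y_a}$ to its locally free part and use adjunction. For (G3), a generically zero map $pE\to L[k]$ vanishes in $L(\Delta)[k]$ for some $\Delta$. For (G2), the functor $\iota$ has a right adjoint $\iota^!$, since $\Db(Y)$ has a full exceptional collection. Suppose $\rho_a(E)=0$. By Lemma~\ref{lem:C}(3) we have $\RHom(\cO_y,\iota^!E)=0$ for general $y\in Y_a$. So $\iota^!E$ is torsion on $Y_a$, and any map $L\to\iota^!E$ vanishes on some $L(-\Delta)$.

\Step{3} Glueing in both orders.

Apply Proposition~\ref{prop:glue} to $\NN\subset\NN_1$ with $\cL_2$, obtaining a slicing $P_1$. Then apply it to $\NN_1\subset\CC$ with $\cL_1$, obtaining $P$. The opposite order gives a slicing $P'$. Both $P$ and $P'$ have charge $Z$, and both extend $P_\NN$.

The heart $P_1(-\frac12,\frac12]$ is generated by $\cL_2$ and $P_\NN(-\frac12,\frac12]$, so it lies in $P'(-\frac12,\frac12]$. Hence $P_1(0,1]\subset P'(-\frac12,\frac32]$. Also $\cL_1\subset P'(0,1]$. Therefore $P(0,1]\subset P'(-\frac12,\frac32]$, and $P=P'$ by Lemma~\ref{lem:rigid}.

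Proposition~\ref{prop:glue} now gives $0\le r_1\le\Im Z$ on $P(0,1]$, and $0\le r_2\le\Re Z$ on $P(-\frac12,\frac12]$. So every semistable object satisfies $|r_a|\le|Z|$, and hence $|d_a|\le2|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Realise $\tilde\CC$ on a variety $W'$ by Lemma~\ref{lem:orlov}. The complement of $\CC$ is generated by an exceptional collection. So Proposition~\ref{prop:full} and Corollary~\ref{cor:extend} give the stability condition, and prove (1).

For (2), let $E\in\DD$ be semistable of phase $1$. Its stable factors lie in $\DD$, so by Lemma~\ref{lem:split} none of them is a $T_l$. Hence $\Hom^{\le0}(E,T_l)=0$ for all $l$. By Lemma~\ref{lem:C}(1) with $n=1$, the fibre of $qjE\to E$ lies in $P(>2)$. Now apply $\Hom(-,F[k])$ and use adjunction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The category $\DD=\Db(X)_U$ satisfies the hypotheses of Theorem~\ref{thm:C}: add $B$ to the collection of Lemma~\ref{lem:tau}. The dg functor $j$ induces a morphism from $\cM_\sigma(v)$ to the stack of complexes on $W'$. Its image consists of semistable objects of charge $-106$. These all have the same class $v'$, since $r_1=r_2=0$ on the image of $j$.

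By Theorem~\ref{thm:C}(2), this morphism is injective on points, and bijective on automorphisms and first-order deformations. It is also injective on obstruction spaces. So it is an open immersion.

Consider a family of objects of $\cM_{\sigma'}(v')$ over a smooth curve $S$ which lies in the image over $S\setminus0$. By Theorem~\ref{thm:ap} on $W$, the punctured family has an extension in $\cM_\sigma(v)$, with central fibre $E_0$ say. By Theorem~\ref{thm:ap} on $W'$, the given central fibre has the same stable factors as $jE_0$. Since $j$ is bijective on $\operatorname{Ext}^1$ between objects of $P(1)$, that fibre is $jE$ for some $E\in P(1)$ with the same stable factors as $E_0$. Hence it lies in the image too.
\end{proof}

\section{Comparisons with other constructions}\label{sec:comparisons}

\subsection{Projectivity and existence of moduli}

Li, Liu, Liu, Macr\`i, Perry, Stellari and Zhao \cite{LLL} construct proper moduli spaces for a distinguished component of the stability manifold of any polarised projective scheme, and ask whether these are projective. Cheng \cite{Ch} proves full support for that component. Its points satisfy the mass--Hom bound of Halpern-Leistner and Robotis \cite{HR}.

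Our $\sigma$ does not satisfy this bound: the objects $\cO_X(nH)[1]$ are semistable of mass $400$, while $\chi(\cO_X(nH))=1-2n$. So our examples leave the question for the distinguished component untouched. They show that properness, the support property and the positivity lemma of \cite{BM14} cannot settle it by themselves.

Villalobos-Paz \cite{VP} shows that a smooth non-projective Moishezon space contains a rational curve whose negative lies in the closed cone of curves. Such a space has no strictly nef class, so singularities are unavoidable in Theorem~\ref{thm:A}. Strictly nef classes of square zero go back to Mumford and Nagata; see \cite{Ha,Na}.

\subsection{Lax stability conditions}

The deformation theorem of \cite{BPPW} requires a lax support property, and it produces a stability condition close to the boundary. Proposition~\ref{prop:glue} replaces that hypothesis by (G1)--(G3) and integrality. This lets us insert a stability condition on $\NN$ whose own support property holds only for a small lattice. Our proofs do not use the theorems of \cite{BPPW}.

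\subsection{Glued categories}

Lemma~\ref{lem:onepoint} is a case of the glueing of Collins and Polishchuk \cite{CP}. The triples of Proposition~\ref{prop:pairs} are a variant of coherent systems, and Lemma~\ref{lem:devissage} is a standard d\'evissage. The category $\tilde\CC$ is a glueing in the sense of \cite{KL,Or}. Passing to the orthogonal of the $Q_l$ is analogous to the removal of an exotic exceptional object by Alexeev and Kuznetsov \cite{AK}.

\end{document}
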